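\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}

\begin{document}

\title{Dimension-free Tverberg partitions in CAT($\kappa$) spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} Given $r$ sets of $k$ points in a complete CAT(-1) space, with circumradii
$\rho_1, \dots, \rho_r$, we show that the points can be divided into $k$ parts, each having one point from every
set, whose convex hulls all meet a ball of radius $R$, where $\coth^2 R = \sum_j \coth^2 \rho_j$.
This radius is optimal. It satisfies $\tanh R < 1/\sqrt{r}$, regardless of the dimension of the space and the diameters of the sets.
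We also obtain optimal bounds in terms of diameters in CAT(-1) and CAT(0) spaces and, for diameters less than $\pi/2$, in CAT(1) spaces.
This solves for these spaces the no-dimensional Tverberg problem posed by Polyanskii.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\medskip

Let $X$ be a complete CAT($\kappa$) space, where after rescaling $\kappa \in \{-1, 0, 1\}$. The {\it convex hull} $\conv(A)$ of a
subset $A$ is the smallest set which contains $A$ and contains the geodesic segment between any two of its points (any two at distance less than $\pi$, if $\kappa = 1$).
Let $r \geq 1$, $k \geq 2$, and let
$$
Q_j = (x_{j1}, \dots, x_{jk}), \qquad j = 1, \dots, r,
$$
be $k$-tuples of points of $X$, which we call {\it color classes}. Repetitions are allowed. A {\it colorful partition} is a family of sets
$$
P_i = \{ x_{1 \sigma_1(i)}, \dots, x_{r \sigma_r(i)} \}, \qquad i = 1, \dots, k,
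$$
where $\sigma_1, \dots, \sigma_r$ are permutations of $\{1, \dots, k\}$. We call it a {\it Tverberg partition of radius $R$} if some closed ball of
radius $R$ meets all of the sets $\conv(P_1), \dots, \conv(P_k)$.

\medskip

Tverberg's theorem (\cite{tverberg}) divides a finite subset of $\R^n$ into $k$ parts whose convex hulls have a common point, provided the number of points is large
compared to $nk$. Adiprasito, B\'ar\'any, Mustafa and Terpai (\cite{abmt}) found that the dimension can be eliminated at the cost of replacing the
common point by a ball: color classes of diameter at most $D$ in a Euclidean space have a Tverberg partition of radius a constant times $D/\sqrt{r}$
(see also \cite{cm}). The best constant was obtained by Barabanshchikova, Ivanov and Polyanskii in \cite{bip}. Polyanskii
(\cite{pol}, Section 7, Open Problem 36) posed the problem of finding the corresponding bounds in other metric spaces, along with a variant in which
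one bounds instead the distances between points of different colors. For $r = 1$ this is Jung's problem, which was solved for spheres, hyperbolic spaces and spaces of curvature
bounded above in \cite{dek1}, \cite{dek2}, \cite{ls}. For $r \geq 2$ there is in \cite{bip} an intersection theorem in hyperbolic space for certain balls
associated to the parts $P_i$, but as noted in \cite{pol} it is not clear how to relate it to the problem.
We determine the radii for spaces of curvature bounded above. The main result is stated in terms of circumradii:

\medskip

\begin{theorem} \label{mainthm} Suppose each color class $Q_j$ is contained in a closed ball of radius $\rho_j > 0$. If $X$ is a complete CAT(-1) space then
there is a Tverberg partition of radius $R$, where
$$
\coth^2 R = \coth^2 \rho_1 + \dots + \coth^2 \rho_r .
$$
If $X$ is a complete CAT(0) space then the same holds with $R^{-2} = \rho_1^{-2} + \dots + \rho_r^{-2}$.
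For all $r, k, \rho_1, \dots, \rho_r$ these values of $R$ are optimal, already in $\HH^{r(k-1)}$ and $\R^{r(k-1)}$ respectively.
\end{theorem}

\medskip

No relation is assumed between the centers of the $r$ balls, and $X$ need not be proper or finite dimensional. For the two forms of Polyanskii's problem we obtain:

\medskip

\begin{theorem} \label{diamthm} Let $X$ be a complete CAT($\kappa$) space and let $D > 0$, with $D < \pi/2$ if $\kappa = 1$.

\smallskip

\noindent (1) If each color class has diameter at most $D$, then there is a Tverberg partition of radius $R$, where
\begin{align*}
\tanh^2 R & = \frac{1}{r} \cdot \frac{(k-1)(\cosh D - 1)}{1 + (k-1) \cosh D} && \hbox{if } \kappa = -1, \\
R^2 & = \frac{1}{r} \cdot \frac{(k-1) D^2}{2k} && \hbox{if } \kappa = 0, \\
\sin^2 R & = \frac{(k-1)(1 - \cos D)}{k} && \hbox{if } \kappa = 1.
\end{align*}

\smallskip

\noindent (2) If $r \geq 2$ and points of different color classes are at distance at most $D$, then there is a Tverberg partition of radius $R$, where
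for $\kappa = -1, 0, 1$ respectively
$$
\tanh^2 R = \frac{\cosh D - 1}{r \cosh D}, \qquad R^2 = \frac{D^2}{2r}, \qquad \tan^2 R = \frac{1 - \cos D}{r \cos D}.
$$

\smallskip

\noindent Here $R < \pi/2$ when $\kappa = 1$. In the model spaces of curvature $\kappa$ and sufficiently large dimension, the first five values are optimal for all $r, k, D$,
and the sixth is the optimal bound independent of $k$.
\end{theorem}

\medskip

The three curvatures behave quite differently. In positive curvature the radius in (1) does not decrease with $r$ at all. In negative curvature no bound on diameters
is needed: by Theorem \ref{mainthm}, for $r \geq 2$ any $rk$ points of a complete CAT(-1) space can be divided into $k$ parts of size $r$ whose convex hulls meet a
ball of radius $\tanh^{-1}(1/\sqrt{r})$. This ball meets every convex set containing more than a fraction $1 - 1/r$ of the points, since such a set contains one of the parts.
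For $r = 2$ the radius is $\log(1 + \sqrt{2})$.

\medskip

Our method also applies to {\it Tverberg matchings}, that is, matchings for which the balls having the matched pairs as diameters share a point. Such matchings between two color classes
were constructed in the plane in \cite{hpss}, in Euclidean spaces in \cite{ppv}, and in real hyperbolic spaces in \cite{bip}. They exist in all complete CAT(0) spaces:

\medskip

\begin{theorem} \label{matchthm} Let $x_1, \dots, x_k, y_1, \dots, y_k$ be points of a complete CAT(0) space $X$. Then there are a permutation $\sigma$ and a point $o \in X$ such that
$$
d(o, x_i)^2 + d(o, y_{\sigma(i)})^2 \leq d(x_i, y_{\sigma(i)})^2
$$
for all $i$. In particular $o$ is within distance $d(x_i, y_{\sigma(i)})/2$ of the midpoint of $[x_i, y_{\sigma(i)}]$. If $X$ is CAT(-1), then $\sigma$ and $o$ can be chosen so that
$$
\cosh d(o, x_i) \cosh d(o, y_{\sigma(i)}) \leq \cosh d(x_i, y_{\sigma(i)})
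$$
for all $i$.
\end{theorem}

\medskip

For Euclidean spaces, Theorem \ref{mainthm} and Theorem \ref{diamthm}(1) follow from \cite{bip}, and we take from that paper the scheme of adding one color class at a time
while keeping track of circumradii. There one first chooses a matching which optimizes a quadratic cost, and then finds the center of the ball.
In hyperbolic space the cost which gives the sharp bound is the inner product in the Klein model based at the center, so the matching and the center have to be found
simultaneously. We do this by applying Kakutani's fixed point theorem to a finite dimensional family of weighted centers. In a general CAT(-1) space the role of the Klein model is played by
a map to the tangent cone.

\medskip

\section{Tangent cones and Klein maps}

\medskip

We collect here the comparison estimates used later. Our reference for CAT($\kappa$) spaces is \cite{bh}.

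\medskip

Let $T$ be a Euclidean cone which is a complete CAT(0) space. For $u, v \in T$ we write $|u|$ for the distance from $u$ to the vertex $0$, and we define $\ip{u}{v}$ by
$$
d(u,v)^2 = |u|^2 + |v|^2 - 2 \ip{u}{v}.
$$
Thus $\ip{u}{v} = |u| |v| \cos \angle (u,v)$ is symmetric, and positively homogeneous in each variable. For a finite set $E$ we denote by $\Delta(E)$ the simplex of probability vectors
indexed by $E$, and we put $\Delta_N = \Delta(\{1, \dots, N\})$.

\medskip

Given $u_1, \dots, u_N \in T$ and $\lambda \in \Delta_N$, the function $V(w) = \sum_i \lambda_i d(u_i, w)^2$ has a unique minimizer $\mu$, the {\it barycenter}, and the variance inequality
$$
V(w) \geq V(\mu) + d(\mu, w)^2
$$
holds for all $w \in T$ (see \cite{sturm}, Section 4). We need the following standard consequences:

\medskip

\begin{lemma} \label{bary} The barycenter $\mu$ satisfies:

\smallskip

\noindent (1) $\sum_i \lambda_i \ip{u_i}{\mu} = |\mu|^2$.

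\smallskip

\noindent (2) $\sum_i \lambda_i \ip{u_i}{w} \leq \ip{\mu}{w}$ for all $w \in T$. In particular $\ip{\cdot}{w}$ is concave along geodesics.

\smallskip

\noindent (3) If the points $u_i$ lie in a closed ball of radius $a$, then $\sum_i \lambda_i |u_i|^2 - |\mu|^2 \leq a^2$.
\end{lemma}

\medskip

\noindent{\bf Proof:} We have
$$
V(w) = \sum_i \lambda_i |u_i|^2 - 2 \sum_i \lambda_i \ip{u_i}{w} + |w|^2.
$$
The function $s \mapsto V(s \mu)$, $s > 0$, is minimal at $s = 1$, which gives (1). Hence $V(\mu) = \sum_i \lambda_i |u_i|^2 - |\mu|^2$. Comparing with the
value of $V$ at the center of the ball gives (3), and substituting in the variance inequality gives the inequality in (2). Concavity is the case $N = 2$. $\diamond$

\medskip

From now until the end of Section 5, $X$ is a complete CAT($\kappa$) space with $\kappa \in \{-1, 0\}$. For $s \geq 0$ we put
\begin{align*}
\tau(s) & = \tanh s, & F(s) & = \log \cosh s && \hbox{if } \kappa = -1, \\
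\tau(s) & = s, & F(s) & = s^2/2 && \hbox{if } \kappa = 0,
\end{align*}
so that $F' = \tau$. For $o \in X$ let $T_o$ be the tangent cone at $o$, that is, the Euclidean cone over the completed space of directions. It is a complete CAT(0) space (\cite{bh}, II.3.19).

\medskip

\begin{definition} The Klein map $K_o : X \to T_o$ sends $o$ to $0$, and sends $x \neq o$ to the vector of length $\tau(d(o,x))$ in the direction of $[o,x]$.
The comparison product of $x, y \in X$ at $o$ is
\begin{align*}
c_o(x,y) & = 1 - \frac{\cosh d(x,y)}{\cosh d(o,x) \cosh d(o,y)} && \hbox{if } \kappa = -1, \\
c_o(x,y) & = \frac{1}{2} \left( d(o,x)^2 + d(o,y)^2 - d(x,y)^2 \right) && \hbox{if } \kappa = 0.
\end{align*}
\end{definition}

\medskip

The comparison product vanishes if $x = o$ or $y = o$. Otherwise the law of cosines gives $c_o(x,y) = |K_o x| |K_o y| \cos \theta$, where $\theta$ is the angle at $\overline{o}$ of a comparison
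triangle $\overline{o}\,\overline{x}\,\overline{y}$ in the model plane of curvature $\kappa$. The angle between $[o,x]$ and $[o,y]$ is at most $\theta$, so
\begin{equation} \label{comp}
c_o(x,y) \leq \ip{K_o x}{K_o y}.
\end{equation}
The left side of (\ref{comp}) depends continuously on $o$, while in a singular space the right side may not.

\medskip

\begin{lemma} \label{segment} Let $o, x, y \in X$ and let $\alpha, \beta \geq 0$ with $\alpha + \beta = 1$. Then
$$
\tau(d(o, [x,y]))^2 \leq \alpha^2 |K_o x|^2 + \beta^2 |K_o y|^2 + 2 \alpha \beta \, c_o(x,y).
$$
\end{lemma}

\medskip

\noindent{\bf Proof:} Place a comparison triangle with $\overline{o}$ at the origin of the Klein disk if $\kappa = -1$, or of $\R^2$ if $\kappa = 0$. Geodesics are then
straight segments, and a point at distance $s$ from $\overline{o}$ has Euclidean norm $\tau(s)$. The right side of the inequality is the squared Euclidean norm of
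the point $\alpha \overline{x} + \beta \overline{y}$ of $[\overline{x}, \overline{y}]$. By the CAT($\kappa$) inequality, the corresponding point of $[x,y]$ is no farther from $o$ than
this point is from $\overline{o}$. $\diamond$

\medskip

Klein maps do not increase the size of balls, wherever the base point is:

\medskip

\begin{lemma} \label{ball} For all $o, z \in X$ and $\rho \geq 0$, the image under $K_o$ of the closed ball of radius $\rho$ around $z$ is contained in a closed ball of radius $\tau(\rho)$ in $T_o$.
\end{lemma}

\medskip

\noindent{\bf Proof:} Let $d(x,z) \leq \rho$ and put $u = K_o x$, $v = K_o z$. If $\kappa = 0$ then (\ref{comp}) gives $d(u,v) \leq d(x,z) \leq \rho$.

\medskip

Let $\kappa = -1$ and put $C = \cosh^2 \rho$. Since $1 - |u|^2 = 1/\cosh^2 d(o,x)$, and similarly for $v$, (\ref{comp}) gives
$$
0 < 1 - \ip{u}{v} \leq 1 - c_o(x,z) \leq \sqrt{C (1 - |u|^2)(1 - |v|^2)}.
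$$
Squaring, and using $a^2/b \geq 2a - b$ for $b > 0$, we get
$$
C (1 - |u|^2) \geq \frac{(1 - \ip{u}{v})^2}{1 - |v|^2} \geq 1 - 2 \ip{u}{v} + |v|^2.
$$
As $C \geq 1$, it follows that
$$
d(u, C^{-1} v)^2 = |u|^2 - \frac{2 \ip{u}{v}}{C} + \frac{|v|^2}{C^2} \leq 1 - \frac{1}{C} - \frac{|v|^2}{C} + \frac{|v|^2}{C^2} \leq \tanh^2 \rho.
$$
The point $C^{-1} v$ does not depend on $x$, so it serves as the center. $\diamond$

\medskip

\section{Weighted centers and circumcenters}

\medskip

Fix points $z_1, \dots, z_N \in X$. For $m \in \Delta_N$ define $f_m : X \to \R$ by
$$
f_m(p) = \sum_{a = 1}^N m_a F(d(p, z_a)).
$$
In real hyperbolic space the minimizer of $f_m$ is the conformal barycenter studied in \cite{jk}, an interior version of the barycenter of Douady and Earle (\cite{de}).

\medskip

\begin{prop} \label{center} The function $f_m$ has a unique minimizer $o = o(m)$, which depends continuously on $m$. It satisfies
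\begin{equation} \label{balance}
\sum_a m_a \ip{K_o z_a}{w} \leq 0 \qquad \hbox{for all } w \in T_o.
\end{equation}
\end{prop}

\medskip

\noindent{\bf Proof:} Let $L$ be the diameter of $\{z_1, \dots, z_N\}$ and let $B$ be the closed ball of radius $2L$ around $z_1$. Outside $B$ we have $f_m > F(L) \geq f_m(z_1)$, so it
suffices to minimize over $B$. Points of $B$ are within distance $3L$ of every $z_a$.

\medskip

In the model plane the function $F(d(\cdot, \overline{z}))$ is smooth. The eigenvalues of its Hessian at distance $s$ from $\overline{z}$ are $1/\cosh^2 s$ and $1$ if $\kappa = -1$,
and are both $1$ if $\kappa = 0$. So they are at least $b = 1/\cosh^2 (3L)$ on the ball of radius $3L$. Since $F$ is increasing, the CAT($\kappa$) inequality shows that the midpoint $p''$ of any two points
$p, p' \in B$ satisfies
$$
f_m(p'') \leq \frac{f_m(p) + f_m(p')}{2} - \frac{b}{8} d(p, p')^2.
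$$
Minimizing sequences are therefore Cauchy, and there is a unique minimizer $o$. Taking $p' = o$ we get $f_m(p) - f_m(o) \geq b \, d(p,o)^2/4$ for $p \in B$.
If $o' = o(m')$, then adding this inequality for $m$ and for $m'$ gives
$$
\frac{b}{2} d(o, o')^2 \leq (f_m - f_{m'})(o') - (f_m - f_{m'})(o) \leq 2 F(3L) \sum_a |m_a - m'_a|,
$$
which proves continuity.

\medskip

Let $\gamma$ be a unit speed geodesic starting at $o$ with direction $w$. By the first variation formula (\cite{bh}, II.3.6), the right derivative of $F(d(\gamma(s), z_a))$ at $s = 0$ is
$-\ip{K_o z_a}{w}$. This is also true if $z_a = o$, because $F'(0) = 0$. Minimality of $o$ gives (\ref{balance}) for such $w$, and the general case follows by homogeneity and density. $\diamond$

\medskip

The weights will be chosen by means of the following well-known form of Kakutani's theorem:

\medskip

\begin{lemma} \label{kakutani} Let $E$ be a finite set and let $A_e$, $e \in E$, be closed sets covering $\Delta(E)$. Then there is $\lambda \in \Delta(E)$ such that $\lambda \in A_e$ for every $e$ with $\lambda_e > 0$.
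\end{lemma}

\medskip

\noindent{\bf Proof:} Let $\Phi(\lambda)$ be the face of $\Delta(E)$ spanned by those $e$ for which $\lambda \in A_e$. The sets $\Phi(\lambda)$ are nonempty and convex, and $\Phi$ has closed graph because the sets $A_e$ are closed.
By \cite{kakutani} there is a $\lambda$ with $\lambda \in \Phi(\lambda)$. $\diamond$

\medskip

As a first application we recover the facts about circumcenters which we need. The inequalities in (1) below are Jung's theorem for $k$ points (compare \cite{dek2}, \cite{ls}).

\medskip

\begin{lemma} \label{jung} Let $Q = (x_1, \dots, x_k)$ and $Q' = (y_1, \dots, y_k)$ have circumradii $\rho$ and $\rho'$. The following hold for $\kappa = -1$ and $\kappa = 0$ respectively.

\smallskip

\noindent (1) If $Q$ has diameter at most $D$, then
$$
\cosh^2 \rho \leq \frac{1 + (k-1) \cosh D}{k}, \qquad \rho^2 \leq \frac{(k-1) D^2}{2k}.
$$

\smallskip

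\noindent (2) If $d(x_i, y_j) \leq D$ for all $i, j$, then
$$
\cosh \rho \cosh \rho' \leq \cosh D, \qquad \rho^2 + \rho'^2 \leq D^2.
$$
\end{lemma}

\medskip

\noindent{\bf Proof:} Apply Proposition \ref{center} to the points $x_i$, and let $A_i$ be the closed set of $m \in \Delta_k$ for which $x_i$ is a farthest point of $Q$ from $o(m)$.
By Lemma \ref{kakutani} there is an $m$ supported on the points farthest from $o = o(m)$. Let $s$ be their distance from $o$. By (\ref{comp}) and (\ref{balance}) we have
$\sum_i m_i c_o(x_i, z) \leq 0$ for all $z \in X$. For $\kappa = -1$ and $\kappa = 0$ respectively, this reads
\begin{equation} \label{growth}
\begin{split}
\sum_i m_i \cosh d(x_i, z) & \geq \cosh s \cosh d(o,z), \\
\sum_i m_i d(x_i, z)^2 & \geq s^2 + d(o,z)^2.
\end{split}
\end{equation}
In particular $o$ is the circumcenter of $Q$ and $s = \rho$.

\medskip

Let $\kappa = -1$. Taking $z = x_j$ in (\ref{growth}) and averaging with weights $m_j$ gives
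$$
\cosh^2 \rho \leq \sum_{i,j} m_i m_j \cosh d(x_i, x_j) \leq 1 + \Big( 1 - \sum_i m_i^2 \Big) (\cosh D - 1),
$$
and (1) follows since $\sum_i m_i^2 \geq 1/k$. If $m'$ denotes the corresponding weights for $Q'$, then using (\ref{growth}) first for $Q$ and then for $Q'$ gives
$$
\sum_{i,j} m_i m'_j \cosh d(x_i, y_j) \geq \cosh \rho \sum_j m'_j \cosh d(o, y_j) \geq \cosh \rho \cosh \rho',
$$
which proves (2). For $\kappa = 0$ the same steps give $2 \rho^2 \leq (1 - \sum_i m_i^2) D^2$ and $\sum_{i,j} m_i m'_j d(x_i, y_j)^2 \geq \rho^2 + \rho'^2$. $\diamond$

\medskip

\section{Optimal matchings of two color classes}

\medskip

Fix points $x_1, \dots, x_k$ in a closed ball of radius $\rho$, points $y_1, \dots, y_k$ in a closed ball of radius $\rho'$, and numbers $\alpha, \beta > 0$ with $\alpha + \beta = 1$.
Let $E = \{1, \dots, k\}^2$. For $(i,j) \in E$ define a continuous function $q_{ij}$ on $X$ by
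$$
q_{ij}(o) = \alpha^2 |K_o x_i|^2 + \beta^2 |K_o y_j|^2 + 2 \alpha \beta \, c_o(x_i, y_j).
$$
For $\lambda \in \Delta(E)$ we denote the marginals by $\lambda'_i = \sum_j \lambda_{ij}$ and $\lambda''_j = \sum_i \lambda_{ij}$. We write $o(\lambda)$ for the center given by Proposition \ref{center}
when $x_i$ has weight $\alpha \lambda'_i$ and $y_j$ has weight $\beta \lambda''_j$.

\medskip

\begin{definition} A permutation $\sigma$ is optimal at $o \in X$ if it minimizes $\sum_i c_o(x_i, y_{\sigma(i)})$ among all permutations. A vector $\lambda \in \Delta(E)$ is an equilibrium if, whenever $\lambda_{ij} > 0$,
there is a permutation $\sigma$ which is optimal at $o(\lambda)$ and has $\sigma(i) = j$.
\end{definition}

\medskip

Different pairs in the support of an equilibrium may come from different optimal permutations, and the marginals need not be uniform. At an equilibrium the inequalities we want hold on average:

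\medskip

\begin{prop} \label{average} If $\lambda$ is an equilibrium and $o = o(\lambda)$, then
$$
\sum_{i,j} \lambda_{ij} c_o(x_i, y_j) \leq 0 \qquad \hbox{and} \qquad \sum_{i,j} \lambda_{ij} q_{ij}(o) \leq \alpha^2 \tau(\rho)^2 + \beta^2 \tau(\rho')^2.
$$
\end{prop}

\medskip

\noindent{\bf Proof:} By duality for the assignment problem (Egerv\'ary's theorem, see \cite{schrijver}, Chapter 17), there are real numbers $a_i, b_j$ such that
$a_i + b_j \leq c_o(x_i, y_j)$ for all $i, j$ and
$$
\sum_i a_i + \sum_j b_j = \min_{\sigma} \sum_i c_o(x_i, y_{\sigma(i)}).
$$
It follows that $a_i + b_{\sigma(i)} = c_o(x_i, y_{\sigma(i)})$ for every $i$ and every $\sigma$ optimal at $o$. So $a_i + b_j = c_o(x_i, y_j)$ whenever $\lambda_{ij} > 0$. Put $u_i = K_o x_i$, $v_j = K_o y_j$ and
$$
S = \sum_{i,j} \lambda'_i \lambda''_j \ip{u_i}{v_j}.
$$
The vectors $(\lambda_{ij})$ and $(\lambda'_i \lambda''_j)$ have the same marginals, hence using (\ref{comp}) we get
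\begin{equation} \label{decouple}
\sum_{i,j} \lambda_{ij} c_o(x_i, y_j) = \sum_{i,j} \lambda'_i \lambda''_j (a_i + b_j) \leq \sum_{i,j} \lambda'_i \lambda''_j c_o(x_i, y_j) \leq S.
\end{equation}

\medskip

Let $\mu \in T_o$ be the barycenter of the $u_i$ with weights $\lambda'_i$, and let $\nu \in T_o$ be that of the $v_j$ with weights $\lambda''_j$. We apply in turn Lemma \ref{bary}(2) with $w = v_j$,
inequality (\ref{balance}) with $w = \mu$, and Lemma \ref{bary}(1):
$$
\beta S \leq \beta \sum_j \lambda''_j \ip{\mu}{v_j} \leq - \alpha \sum_i \lambda'_i \ip{u_i}{\mu} = - \alpha |\mu|^2.
$$
Thus $S \leq 0$, and (\ref{decouple}) gives the first assertion. By symmetry we also have $\alpha S \leq - \beta |\nu|^2$, so
$$
2 \alpha \beta S \leq - \alpha^2 |\mu|^2 - \beta^2 |\nu|^2.
$$
Together with (\ref{decouple}) this gives
$$
\sum_{i,j} \lambda_{ij} q_{ij}(o) \leq \alpha^2 \Big( \sum_i \lambda'_i |u_i|^2 - |\mu|^2 \Big) + \beta^2 \Big( \sum_j \lambda''_j |v_j|^2 - |\nu|^2 \Big).
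$$
By Lemma \ref{ball} and Lemma \ref{bary}(3), the two expressions in parentheses are at most $\tau(\rho)^2$ and $\tau(\rho')^2$. $\diamond$

\medskip

The next proposition converts inequalities on average into inequalities for all pairs of a single matching.

\medskip

\begin{prop} \label{select} Let $\psi_{ij} : X \to \R$, $(i,j) \in E$, be continuous functions such that $\sum_{i,j} \lambda_{ij} \psi_{ij}(o(\lambda)) \leq 0$ for every equilibrium $\lambda$.
Then there are a point $o \in X$ and a permutation $\sigma$ such that $\psi_{i \sigma(i)}(o) \leq 0$ for all $i$.
\end{prop}

\medskip

\noindent{\bf Proof:} For each permutation $\sigma$, let $M_{\sigma}$ be the set of $\lambda \in \Delta(E)$ such that $\sigma$ is optimal at $o(\lambda)$. These sets cover $\Delta(E)$.
They are closed, since $o(\lambda)$ is continuous in $\lambda$ and the comparison products are continuous in $o$.

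\medskip

Suppose the conclusion fails. Then for each $\sigma$ the continuous function $\lambda \mapsto \max_i \psi_{i \sigma(i)}(o(\lambda))$ is positive on $\Delta(E)$.
By compactness these finitely many functions are bounded below by some $\epsilon > 0$. Hence the closed sets
$$
A_{ij} = \{ \lambda : \psi_{ij}(o(\lambda)) \geq \epsilon \} \cap \bigcup_{\sigma : \, \sigma(i) = j} M_{\sigma}
$$
cover $\Delta(E)$. By Lemma \ref{kakutani} there is a $\lambda$ which belongs to $A_{ij}$ whenever $\lambda_{ij} > 0$. This $\lambda$ is an equilibrium, and
$\sum_{i,j} \lambda_{ij} \psi_{ij}(o(\lambda)) \geq \epsilon$, contrary to the hypothesis. $\diamond$

\medskip

\begin{prop} \label{twoclasses} There are a point $o \in X$ and a permutation $\sigma$ such that for all $i$
$$
\tau(d(o, [x_i, y_{\sigma(i)}]))^2 \leq \alpha^2 \tau(\rho)^2 + \beta^2 \tau(\rho')^2.
$$
\end{prop}

\medskip

\noindent{\bf Proof:} By Proposition \ref{average}, the functions $\psi_{ij} = q_{ij} - \alpha^2 \tau(\rho)^2 - \beta^2 \tau(\rho')^2$ satisfy the hypothesis of Proposition \ref{select}.
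For the resulting $o$ and $\sigma$ the assertion follows from Lemma \ref{segment}. $\diamond$

\medskip

\noindent{\bf Proof of Theorem \ref{matchthm}:} Take $\alpha = \beta = 1/2$ and $\psi_{ij}(o) = c_o(x_i, y_j)$. Propositions \ref{average} and \ref{select} give $o$ and $\sigma$ with
$c_o(x_i, y_{\sigma(i)}) \leq 0$ for all $i$. For $\kappa = 0$ and $\kappa = -1$ these are the two inequalities of the theorem. If $p$ is the midpoint of a matched pair $x, y$, then the first one gives
$$
d(o,p)^2 \leq \frac{d(o,x)^2 + d(o,y)^2}{2} - \frac{d(x,y)^2}{4} \leq \frac{d(x,y)^2}{4}.
$$
$\diamond$

\medskip

\section{Tverberg partitions in CAT(-1) and CAT(0) spaces}

\medskip

In the notation of Section 2, both radii in Theorem \ref{mainthm} are given by
\begin{equation} \label{radius}
\tau(R)^{-2} = \tau(\rho_1)^{-2} + \dots + \tau(\rho_r)^{-2}.
\end{equation}
We first describe the extremal configurations. Write $\R^{r(k-1)}$ as an orthogonal sum $V_1 \oplus \dots \oplus V_r$ of subspaces of dimension $k - 1$. Let $v_{j1}, \dots, v_{jk}$ be unit vectors
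forming a regular simplex in $V_j$ centered at the origin, so that two distinct ones have inner product $-1/(k-1)$.

\medskip

\begin{lemma} \label{sharp} Let $X$ be the Klein ball model of $\HH^{r(k-1)}$ if $\kappa = -1$, and $\R^{r(k-1)}$ if $\kappa = 0$. Let $x_{ji} = \tau(\rho_j) v_{ji}$, so that $Q_j$ lies on the sphere of radius $\rho_j$ around the origin.
Then there is no Tverberg partition of radius less than the number $R$ given by (\ref{radius}).
\end{lemma}

\medskip

\noindent{\bf Proof:} Every permutation of $Q_j$ is induced by an orthogonal map of $V_j$, so all colorful partitions are congruent. We may therefore assume $P_i = \{x_{1i}, \dots, x_{ri}\}$.
Convex sets in $X$ are the same as Euclidean convex subsets of $X$. The function
$$
g(p) = \max_i d(p, \conv(P_i))
$$
is convex along geodesics, and is invariant under the symmetric group acting simultaneously on all the $V_j$. The Euclidean average of any orbit of this group is the origin.
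So the origin lies in the convex set $\{ g \leq g(p) \}$ for every $p \in X$, which means that $g$ is minimal at the origin. The vectors in $P_i$ are mutually orthogonal, hence
$$
\tau(g(0))^2 = \min_{m \in \Delta_r} \sum_j m_j^2 \tau(\rho_j)^2 = \Big( \sum_j \tau(\rho_j)^{-2} \Big)^{-1},
$$
and $g(0) = R$. $\diamond$

\medskip

\noindent{\bf Proof of Theorem \ref{mainthm}:} For $1 \leq s \leq r$ define $R_s > 0$ by $\tau(R_s)^{-2} = \sum_{j \leq s} \tau(\rho_j)^{-2}$. We show by induction on $s$ that $Q_1, \dots, Q_s$ have a Tverberg partition of radius $R_s$.
For $s = 1$ this is the hypothesis.

\medskip

Let $s < r$ and let $P_1, \dots, P_k$ be such a partition. Choose points $z_i \in \conv(P_i)$ lying in a common closed ball of radius $R_s$. The numbers
$$
\alpha = \frac{\tau(R_{s+1})^2}{\tau(R_s)^2}, \qquad \beta = \frac{\tau(R_{s+1})^2}{\tau(\rho_{s+1})^2}
$$
satisfy $\alpha + \beta = 1$ and $\alpha^2 \tau(R_s)^2 + \beta^2 \tau(\rho_{s+1})^2 = \tau(R_{s+1})^2$. Applying Proposition \ref{twoclasses} to $(z_1, \dots, z_k)$ and $Q_{s+1}$, we get a permutation $\sigma$ and a closed ball of radius $R_{s+1}$
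which meets each of the segments
$$
[z_i, x_{s+1, \sigma(i)}] \subset \conv(P_i \cup \{ x_{s+1, \sigma(i)} \}).
$$
This completes the induction. Optimality is Lemma \ref{sharp}. $\diamond$

\medskip

\noindent{\bf Proof of Theorem \ref{diamthm} for $\kappa = -1, 0$:} For (1), let $\rho$ be the number for which equality holds in Lemma \ref{jung}(1). Each $Q_j$ lies in a closed ball of radius $\rho$, so Theorem \ref{mainthm} gives
a Tverberg partition with $\tau(R)^2 = \tau(\rho)^2/r$. This is the stated value.

\medskip

For (2), let $\rho_j$ be the circumradius of $Q_j$. If some $\rho_j$ vanishes then every colorful partition has radius zero, so assume they are all positive. Let $\kappa = -1$ and put $t_j = \log \cosh^2 \rho_j$.
By Lemma \ref{jung}(2) we have $t_i + t_j \leq 2 \log \cosh D$ for $i \neq j$, so the mean of the $t_j$ is at most $\log \cosh D$. The function $t \mapsto 1/(1 - e^{-t})$ is convex and decreasing for $t > 0$, hence
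$$
\sum_j \coth^2 \rho_j = \sum_j \frac{1}{1 - e^{-t_j}} \geq \frac{r \cosh D}{\cosh D - 1}.
$$
Similarly if $\kappa = 0$ then the mean of the $\rho_j^2$ is at most $D^2/2$, so $\sum_j \rho_j^{-2} \geq 2r/D^2$. In both cases Theorem \ref{mainthm} gives the result.

\medskip

For optimality, take all $\rho_j$ equal to $\rho$ in Lemma \ref{sharp}. The comparison product at the origin of two distinct points of the same color is $-\tau(\rho)^2/(k-1)$, so their distance $D$ gives equality in Lemma \ref{jung}(1).
This shows that (1) is optimal. The comparison product of points of different colors is zero, so their distance $D$ satisfies $\cosh D = \cosh^2 \rho$ if $\kappa = -1$, and $D^2 = 2 \rho^2$ if $\kappa = 0$.
This shows that (2) is optimal. $\diamond$

\medskip

\section{Tverberg partitions in CAT(1) spaces}

\medskip

Now let $X$ be a complete CAT(1) space and let $0 < D < \pi/2$. By Berestovskii's theorem (\cite{bh}, II.3.14) the Euclidean cone $T$ over $X$ is a complete CAT(0) space. We identify $X$ with the set of
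unit vectors of $T$, and write $d_T$ and $\conv_T$ for distances and convex hulls in $T$. If $x, y \in X$ and $d(x,y) \leq D$, then $d_T(x,y)^2 \leq 2 - 2 \cos D$.

\medskip

\begin{lemma} \label{radial} Let $y, z \in T$ satisfy $d_T(y,z) \leq h < a \leq |y|$. Then $z \neq 0$, and the distance in $X$ between $y/|y|$ and $z/|z|$ is at most $\arcsin(h/a)$.
\end{lemma}

\medskip

\noindent{\bf Proof:} We have $z \neq 0$ since $|y| > h$. Moreover
$$
2 \ip{y}{z} \geq |z|^2 + |y|^2 - h^2 \geq 2 |z| \sqrt{|y|^2 - h^2},
$$
so $\cos \angle(y,z) \geq \sqrt{1 - h^2/a^2}$. $\diamond$

\medskip

\begin{lemma} \label{spherejung} Any $N$ points of $X$ at mutual distances at most $D$ lie in a closed ball of radius $s < \pi/2$, where $\sin^2 s = (N-1)(1 - \cos D)/N$.
\end{lemma}

\medskip

\noindent{\bf Proof:} By Lemma \ref{jung}(1) the points lie in a closed ball of radius $\sin s$ in $T$. Apply Lemma \ref{radial} with $h = \sin s$ and $a = 1$. $\diamond$

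\medskip

\noindent{\bf Proof of Theorem \ref{diamthm} for $\kappa = 1$:} (1) By Lemma \ref{spherejung}, the class $Q_1$ lies in a closed ball of the stated radius $R$. This ball meets every part of every colorful partition.

\medskip

For optimality let $X$ be the unit sphere of $\R^{rk}$. Let the classes $Q_j$ lie in mutually orthogonal subspaces of dimension $k$, each class consisting of $k$ unit vectors with pairwise inner products $\cos D$.
The largest eigenvalue of the Gram matrix of all $rk$ vectors is $1 + (k-1) \cos D = k \cos^2 R$. So for any colorful partition and any $o \in X$ we have
$$
\sum_{i=1}^k \sum_{x \in P_i} \ip{o}{x}^2 \leq k \cos^2 R,
$$
and for some $i$ the inner sum is at most $\cos^2 R$. As $P_i$ is orthonormal, $\ip{o}{y} \leq \cos R$ for every unit vector $y$ in its span. Hence $d(o, \conv(P_i)) \geq R$.

\medskip

\noindent (2) Define $h, a > 0$ by
$$
h^2 = \frac{1 - \cos D}{r}, \qquad a^2 = \frac{1 + (r-1) \cos D}{r} = h^2 + \cos D.
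$$
Applying the case $\kappa = 0$ of (2) in $T$, we get a colorful partition $P_1, \dots, P_k$, a point $z \in T$, and points $y_i \in \conv_T(P_i)$ with $d_T(y_i, z) \leq h$.

\medskip

The set $P_i$ consists of at most $r$ points at mutual distances at most $D$. By Lemma \ref{spherejung} there is $w_i \in X$ such that $\ip{x}{w_i} \geq a$ for all $x \in P_i$. By Lemma \ref{bary}(2) this inequality persists on $\conv_T(P_i)$,
so $|y_i| \geq a$. The set $\conv(P_i) \subset X$ lies in a ball of radius less than $\pi/2$ around $w_i$, because such balls are convex. A geodesic of $T$ between nonzero vectors at an angle less than $\pi$ avoids the vertex and
projects radially onto a geodesic segment of $X$ (\cite{bh}, I.5.10). The positive multiples of points of $\conv(P_i)$ therefore form a convex subset of $T$, and it follows that $y_i/|y_i| \in \conv(P_i)$.
By Lemma \ref{radial}, all the points $y_i/|y_i|$ lie within distance $R = \arcsin(h/a)$ of $z/|z|$, and
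$$
\tan^2 R = \frac{h^2}{a^2 - h^2} = \frac{1 - \cos D}{r \cos D}.
$$

\medskip

It remains to show that no smaller radius works for all $k$. Let $X$ be the unit sphere of the orthogonal sum $\R e \oplus V_1 \oplus \dots \oplus V_r$, where $e$ is a unit vector and $V_j$, $v_{ji}$ are as in Section 5. Put
$$
x_{ji} = (\cos \rho) e + (\sin \rho) v_{ji}, \qquad \hbox{where } \cos^2 \rho = \cos D, \quad 0 < \rho < \pi/2.
$$
Points of different colors are at distance $D$, and $\tan \rho = \sqrt{r} \tan R$. As before we may assume $P_i = \{x_{1i}, \dots, x_{ri}\}$. Let $W_i$ be the span of the orthonormal vectors $v_{1i}, \dots, v_{ri}$.
A convex combination of these vectors has norm at least $1/\sqrt{r}$, so each $y \in \conv(P_i)$ has the form $(\cos s) e + (\sin s) v$ with $v \in W_i$ a unit vector and $R \leq s < \pi/2$.

\medskip

Let $o \in X$. The largest eigenvalue of the Gram matrix of the vectors $v_{ji}$ is $k/(k-1)$, so $\sum_{i,j} \ip{o}{v_{ji}}^2 \leq k/(k-1)$. Hence for some $i$ the orthogonal projection of $o$ to $W_i$ has norm at most $1/\sqrt{k-1}$.
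For this $i$ and all $y \in \conv(P_i)$ we get
$$
\cos d(o, y) \leq \cos R + \frac{1}{\sqrt{k-1}}.
$$
Thus for any $R' < R$ there is no Tverberg partition of radius $R'$ once $k$ is large enough. $\diamond$

\begin{thebibliography}{ABMT20}

\bibitem[ABMT20]{abmt} K.~Adiprasito, I.~B\'ar\'any, N.~H.~Mustafa and T.~Terpai,
\emph{Theorems of Carath\'eodory, Helly, and Tverberg without dimension}, Discrete Comput. Geom. 64 (2020), 233--258.

\bibitem[BIP24]{bip} P.~Barabanshchikova, G.~Ivanov and A.~Polyanskii,
\emph{Tight colorful no-dimensional Tverberg theorem}, arXiv:2408.05814.

\bibitem[BH99]{bh} M.~R.~Bridson and A.~Haefliger,
\emph{Metric spaces of non-positive curvature}, Grundlehren Math. Wiss. 319, Springer, 1999.

\bibitem[CM19]{cm} A.~Choudhary and W.~Mulzer,
\emph{No-dimensional Tverberg theorems and algorithms}, arXiv:1907.04284.

\bibitem[Dek95]{dek1} B.~V.~Dekster,
\emph{The Jung theorem for spherical and hyperbolic spaces}, Acta Math. Hungar. 67 (1995), 315--331.

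\bibitem[Dek97]{dek2} B.~V.~Dekster,
\emph{The Jung theorem in metric spaces of curvature bounded above}, Proc. Amer. Math. Soc. 125 (1997), 2425--2433.

\bibitem[DE86]{de} A.~Douady and C.~J.~Earle,
\emph{Conformally natural extension of homeomorphisms of the circle}, Acta Math. 157 (1986), 23--48.

\bibitem[HPSS19]{hpss} C.~Huemer, P.~P\'erez-Lantero, C.~Seara and R.~I.~Silveira,
\emph{Matching points with disks with a common intersection}, Discrete Math. 342 (2019), 1885--1893.

\bibitem[JK24]{jk} V.~Ja\'cimovi\'c and D.~Kalaj,
\emph{Conformal and holomorphic barycenters in hyperbolic balls}, arXiv:2410.02257.

\bibitem[Kak41]{kakutani} S.~Kakutani,
\emph{A generalization of Brouwer's fixed point theorem}, Duke Math. J. 8 (1941), 457--459.

\bibitem[LS97]{ls} U.~Lang and V.~Schroeder,
\emph{Jung's theorem for Alexandrov spaces of curvature bounded above}, Ann. Global Anal. Geom. 15 (1997), 263--275.

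\bibitem[PPV21]{ppv} O.~Pirahmad, A.~Polyanskii and A.~Vasilevskii,
\emph{Intersecting diametral balls induced by a geometric graph}, arXiv:2108.09795.

\bibitem[Pol25]{pol} A.~Polyanskii,
\emph{No-dimensional Tverberg-type problems}, arXiv:2506.13451.

\bibitem[Sch03]{schrijver} A.~Schrijver,
\emph{Combinatorial optimization: polyhedra and efficiency}, Springer, 2003.

\bibitem[Stu03]{sturm} K.-T.~Sturm,
\emph{Probability measures on metric spaces of nonpositive curvature}, Contemp. Math. 338, Amer. Math. Soc., 2003, 357--390.

\bibitem[Tve66]{tverberg} H.~Tverberg,
\emph{A generalization of Radon's theorem}, J. London Math. Soc. 41 (1966), 123--128.

\end{thebibliography}

\end{document}
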